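\documentclass[11pt,reqno,a4paper]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\UU{\mathfrak{U}}
\def\de{\partial}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Stable mixing estimates by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coti Zelati's theorem on passive scalars in a strictly monotone shear flow with small diffusivity $\nu$: the scalar dissipates at a rate proportional to $\nu^{1/3}$, and its $\dot H^{-1}$ norm decays by a further factor $t^{-1}$, uniformly in $\nu$.

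Both statements come from one identity, obtained by pairing the derivative of a solution with a second solution that runs backward in time. The only error term in the identity is controlled by the basic energy inequality. No hypocoercivity functional, resolvent bound or higher-order energy estimate is needed, and the weights on the initial datum in the original mixing estimate can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
A shear flow stretches a passive scalar into thin filaments, which diffusion then erases. The study of this interplay began with Kelvin \cite{Kelvin}. Given a profile $u:\R\to\R$ and a diffusivity $\nu\geq0$, the scalar $f$ obeys
\begin{equation}\label{eq:ADE}
\begin{cases}
\de_tf+u\de_xf=\nu(\sigma\de_{xx}+\de_{yy})f, &\quad\text{in }(0,\infty)\times\T\times\R,\\
f(0,x,y)=f^{in}(x,y), &\quad\text{in }\T\times\R,
\end{cases}
\end{equation}
where $\sigma=1$ gives the drift-diffusion equation and $\sigma=0$ its hypoelliptic version. The flow does not act on the $x$-average of $f$, so we subtract that average and call the remainder $f_{\neq}$. For the Couette flow $u(y)=y$, Kelvin's explicit solution shows that
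\[
\|f_{\neq}(t)\|_{\dot H^{-1}}\lesssim\frac{\e^{-\nu t^3/12}}{\sqrt{1+t^2}}\|f^{in}_{\neq}\|_{\dot H^1}.
\]
The numerator expresses \emph{enhanced diffusion} on the time-scale $\nu^{-1/3}$, and the denominator expresses \emph{mixing}, which survives at $\nu=0$. Coti Zelati \cite{CZ} called such a bound a \emph{stable mixing estimate}, and proved one for a large class of monotone profiles. This note gives a simpler proof of that result.

\subsection{The main results}
As in \cite{CZ}, the profile $u\in C^3(\R)$ satisfies, for some $\UU\geq1$,
\begin{equation}\tag{H}\label{eq:H}
u'\geq\frac1\UU,\qquad |u''|\leq\UU u',\qquad |u'''|\leq\UU u'\qquad\text{on }\R,
\end{equation}
and we write $\|f\|_{u'}^2=\|f\|_{L^2}^2+\|u'f\|_{L^2}^2$. Fix the constants
\begin{equation}\label{eq:constants}
C_0=33\UU^2,\qquad \eps_0=\frac1{32\UU},\qquad \nu_0=\frac{1}{(10\UU^2)^{3}}.
\end{equation}

\begin{theorem}\label{thm:main}
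Assume \eqref{eq:H}, and let $\sigma\in\{0,1\}$ and $\nu\in[0,\nu_0]$. For all $t\geq0$, the solution of \eqref{eq:ADE} satisfies
\begin{equation}\label{eq:enh}
\|f_{\neq}(t)\|_{u'}\leq C_0\e^{-\eps_0\nu^{1/3}t}\|f^{in}_{\neq}\|_{u'}
\end{equation}
and
\begin{equation}\label{eq:mix}
\|f_{\neq}(t)\|_{\dot H^{-1}}\leq C_0\frac{\e^{-\eps_0\nu^{1/3}t}}{\sqrt{1+t^2}}\left[\|f^{in}_{\neq}\|_{L^2}+\|\de_yf^{in}_{\neq}\|_{L^2}\right],
\end{equation}
each whenever its right-hand side is finite. The case $\nu=0$ of \eqref{eq:mix} is the inviscid mixing estimate.
\end{theorem}

\begin{remark}[On the weighted norm]
In \cite[Theorem 1.1]{CZ}, the right-hand side of \eqref{eq:mix} has $\|\cdot\|_{u'}$ in place of $\|\cdot\|_{L^2}$. Since $\|\cdot\|_{L^2}\leq\|\cdot\|_{u'}$, Theorem \ref{thm:main} contains that theorem, and it allows more data when $u'$ is unbounded.
\end{remark}

\begin{remark}[On the dependence on the frequency]
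The $k$-th Fourier mode in $x$ decays at the faster rate $\eps_0\nu^{1/3}|k|^{2/3}$. This is Theorem \ref{thm:modes} below, which recovers \cite[Theorem 4.1]{CZ}.
\end{remark}

\subsection{Earlier work on mixing and enhanced diffusion}
The proof in \cite{CZ} applies the hypocoercivity method \cite{Villani,BCZ} simultaneously to $f$ and to $Jf$, where $J=\de_y+tu'\de_x$ is a vector field used in \cite{WZZ}. It couples two functionals of four terms each, and treats short times separately. The method was adapted to a kinetic model on the sphere in \cite{CZDGV}.

Estimates that are uniform in $\nu$ have also been obtained from resolvent bounds, in \cite{CWZ,Jia} for the Navier--Stokes equations linearized at monotone shears, and by Albritton and Beekie \cite{AB} for scalars on $\T^2$ in shears with critical points. Liss and Luan \cite{LL} gave two short stochastic proofs of the algebraic mixing rate of \cite{AB}. They take enhanced diffusion as an input, and their estimates do not carry the exponential factor. Nonlocal terms and critical points are additional difficulties, which we do not address.

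Enhanced diffusion by itself has several further proofs: by a Gearhart--Pr\"uss theorem \cite{Wei}, by subelliptic estimates \cite{ABN}, by time-weighted hypocoercivity \cite{CH}, and by probabilistic arguments \cite{Villringer,GLM}. The principle of deducing it from mixing and the energy inequality goes back to \cite{CKRZ} and was made quantitative in \cite{CZDE}. We follow this principle, but use no decay estimate from these works.

\subsection{Main ideas}
On a single Fourier mode, transport is multiplication by $iu$. The operator $\frac1{u'}\de_y$ satisfies $[\frac1{u'}\de_y,u]=1$, so it is conjugate to $u$ in the sense of Mourre \cite{Mourre}; see \cite{GNRS} for conjugate operators in the study of shear flows. Let $G$ be a solution and let $H$ be a solution running backward in time. Then $P=\int GH\,\dd y$ is conserved, and
\[
Q=\int\frac1{u'}\,\de_yG\,H\,\dd y\qquad\text{satisfies}\qquad \frac{\dd Q}{\dd s}=-iP+\text{error}.
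\]
For $\nu=0$ there is no error, and this is the usual integration by parts in a non-stationary phase integral. For $\nu>0$, the error is the diffusivity times a bilinear form with at most one derivative on each of $G$ and $H$. Its time integral is therefore bounded by the energy that the two solutions dissipate.

It follows that $t|P|$ is controlled by two values of $Q$ and the energies. Averaging over the times at which $Q$ is evaluated gives enhanced diffusion. Evaluating $Q$ at the two endpoints, where the derivative can be placed on the data, gives mixing.

The identity is a weak form of the equation for $Jf$ in \cite{CZ}, since $Q+isP$ is the pairing of $\frac1{u'}JG$ with $H$. The simplification comes from testing that equation against a backward solution instead of against $Jf$, so that no norm of $Jf$ has to be estimated.

\subsection{Notation and conventions}\label{sub:notation}
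From now on, primes denote $y$-derivatives, $\|\cdot\|$ is the norm of $L^2(\R;\mathbb C)$, and $\|g\|_{H^1}^2=\|g\|^2+\|g'\|^2$. Integrals without limits are over $y\in\R$. Pairings are bilinear, with no complex conjugation.

Write $f=\sum_{k\in\Z}f_k(t,y)\e^{ikx}$. For $\kappa\geq0$, let $S(t)$ be the contraction semigroup on $L^2(\R)$ that solves
\begin{equation}\label{eq:g}
\de_tg+iug=\kappa\,(g''-3\UU^2g).
\end{equation}
The damping term is inserted only to absorb lower-order terms. Rescaling time in \eqref{eq:ADE} gives
\begin{equation}\label{eq:rescale}
f_k(t)=\e^{(3\UU^2-\sigma k^2)\nu t}\,S(kt)f_k^{in},\qquad \kappa=\nu/k,\qquad k\geq1,
\end{equation}
and negative $k$ reduce to positive $k$ by complex conjugation.

We compute with data $g^{in}\in C_c^\infty(\R)$. Then $g,g',g'',g'''$ are continuous and $O(\e^{-N|y|})$ for every $N$, locally uniformly in $t\geq0$. For $\kappa=0$ this is clear from $g=\e^{-iut}g^{in}$. For $\kappa>0$, the potential $iu$ is purely imaginary, so $|g(t)|\leq\e^{\kappa t\de_{yy}}|g^{in}|$ by the Feynman--Kac formula. Duhamel's formula for the heat equation with source $-iug$ then gains one derivative at a time, because $u,u',u''=O(\e^{\UU|y|})$ by \eqref{eq:H}. This qualitative fact justifies the differentiations and integrations by parts below.

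\section{Duality for the passive scalar}
Set $a=1/u'$. Since $a'=-u''/(u')^2$ and $a''=-u'''/(u')^2+2(u'')^2/(u')^3$, assumption \eqref{eq:H} gives
\begin{equation}\label{eq:a}
|a|\leq\UU,\qquad |a'|\leq\UU^2,\qquad |a''|\leq3\UU^3.
\end{equation}
Given $t\geq0$ and $g^{in},h^{in}\in C_c^\infty(\R)$, define for $s\in[0,t]$
\begin{equation}\label{eq:PQ}
G(s)=S(s)g^{in},\qquad H(s)=S(t-s)h^{in},\qquad P=\int G(t)\,h^{in},\qquad Q(s)=\int a\,G'(s)H(s).
\end{equation}
The whole proof rests on the following estimate.

\begin{proposition}\label{prop:key}
Let $\kappa\geq0$ and $w\in\{1,u'\}$. For $0\leq r\leq s\leq t$,
\begin{equation}\label{eq:key}
\big|Q(s)-Q(r)+i(s-r)P\big|\leq4\UU^2\,\|wG(r)\|\,\|H(s)/w\|.
\end{equation}
\end{proposition}

\subsection{The energy balance}
Let $w\in\{1,u',1/u'\}$, so that $|w'|\leq\UU w$, and put $D_w(g)^2=\|wg'\|^2+\UU^2\|wg\|^2$. Multiplying \eqref{eq:g} by $2w^2\bar g$, integrating and taking real parts, we get
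\[
\frac{\dd}{\dd t}\|wg\|^2\leq\kappa\left[-2\|wg'\|^2+4\UU\|wg'\|\|wg\|-6\UU^2\|wg\|^2\right]\leq-\kappa D_w(g)^2.
\]
Apply this to $G$ with weight $w$, and to $H$ with weight $1/w$ and time reversed. For $0\leq r\leq s\leq t$, the result is
\begin{equation}\label{eq:energy}
\begin{aligned}
\|wG(s)\|^2+\kappa\int_r^sD_w(G)^2\,\dd\tau&\leq\|wG(r)\|^2,\\
\|H(r)/w\|^2+\kappa\int_r^sD_{1/w}(H)^2\,\dd\tau&\leq\|H(s)/w\|^2.
\end{aligned}
\end{equation}

\subsection{The identity and proof of Proposition \ref{prop:key}}
The function $G$ solves \eqref{eq:g}, and $H$ solves the same equation with the sign of the time derivative reversed. In the derivatives of the products $GH$ and $G'H$, the terms containing $u$ itself cancel, as do the damping terms:
\[
\de_s(GH)=\kappa\,(G'H-GH')',\qquad \de_s(G'H)=-iu'GH+\kappa\,(G''H-G'H')'.
\]
The first identity shows that $\int G(s)H(s)=P$ for all $s$. Multiply the second by $a$ and integrate by parts twice. Since $au'=1$, we obtain
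\begin{equation}\label{eq:identity}
\frac{\dd Q}{\dd s}+iP=-\kappa\int a'(G''H-G'H')=\kappa\int G'\,(a''H+2a'H').
\end{equation}
By \eqref{eq:a}, the modulus of the right-hand side is at most
\[
\kappa\,\UU^2\|wG'\|\left[3\UU\|H/w\|+2\|H'/w\|\right]\leq4\UU^2\kappa\,D_w(G)\,D_{1/w}(H).
\]
Integrating over $[r,s]$ and using the Cauchy--Schwarz inequality and \eqref{eq:energy} gives \eqref{eq:key}.\qed

\section{Decay estimates}
We first prove the bounds one Fourier mode at a time.

\begin{theorem}\label{thm:modes}
Assume \eqref{eq:H}, and let $\sigma\in\{0,1\}$, $k\neq0$ and $\nu/|k|\in[0,\nu_0]$. For all $t\geq0$,
\begin{align}
\|wf_k(t)\|&\leq C_0\,\e^{-\eps_0\nu^{1/3}|k|^{2/3}t}\,\|wf_k^{in}\|,\qquad w\in\{1,u'\},\label{eq:enhk}\\
\|f_k(t)\|_{H^{-1}}&\leq C_0\,\frac{\e^{-\eps_0\nu^{1/3}|k|^{2/3}t}}{1+|k|t}\,\|f_k^{in}\|_{H^1}.\label{eq:mixk}
\end{align}
\end{theorem}

\begin{proof}
Let $\kappa\in[0,\nu_0]$ and $\mu=\kappa^{1/3}/(8\UU)$. We prove that, for $w\in\{1,u'\}$ and $t\geq0$,
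\begin{align}
\|wS(t)g^{in}\|&\leq\e^{1-\mu t}\|wg^{in}\|,\label{eq:enhS}\\
(1+t)\|S(t)g^{in}\|_{H^{-1}}&\leq12\UU^2\,\e^{1-\mu t/2}\|g^{in}\|_{H^1}.\label{eq:mixS}
\end{align}

\smallskip
\noindent\emph{Enhanced diffusion.}
If $\kappa=0$, then $S(t)=\e^{-iut}$ and \eqref{eq:enhS} is trivial. Let $\kappa>0$, and in \eqref{eq:PQ} take $t=T:=1/\mu$ and $\|wg^{in}\|=\|h^{in}/w\|=1$. By \eqref{eq:key} and \eqref{eq:energy},
\[
\frac T2|P|\leq|Q(r)|+|Q(r+T/2)|+4\UU^2,\qquad 0\leq r\leq T/2.
\]
Integrate in $r$. Since $|Q|\leq\UU\|wG'\|$ and $\kappa\int_0^T\|wG'\|^2\dd s\leq1$, again by \eqref{eq:energy}, we find
\[
\frac{T^2}4|P|\leq\int_0^T|Q(s)|\,\dd s+2\UU^2T\leq\UU\sqrt{\frac T\kappa}+2\UU^2T.
\]
With $T=8\UU\kappa^{-1/3}$, this reads
\[
|P|\leq\frac1{\sqrt{32\UU}}+\UU\kappa^{1/3}\leq\frac15+\frac1{10}<\frac1\e.
\]
Taking the supremum over $h^{in}$ and using the density of $C_c^\infty$, we see that $S(T)$ has norm at most $1/\e$ on $L^2(w^2\dd y)$. By \eqref{eq:energy}, every $S(t)$ is a contraction on this space. Hence $S(t)$ has norm at most $\e^{-\lfloor t/T\rfloor}$, which proves \eqref{eq:enhS}.

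\smallskip
\noindent\emph{Mixing.}
Now let $t\geq0$ be arbitrary, and take $w=1$ and $\|g^{in}\|_{H^1}=\|h^{in}\|_{H^1}=1$. Apply \eqref{eq:key} on $[0,t/2]$ and on $[t/2,t]$. In the sum $Q(t/2)$ cancels, leaving
\[
t|P|\leq|Q(0)|+|Q(t)|+4\UU^2\left[\|H(t/2)\|+\|G(t/2)\|\right].
\]
At each endpoint the derivative can be placed on the datum, so that
\[
|Q(0)|=\left|\int a\,(g^{in})'H(0)\right|\leq\UU\|H(0)\|,\qquad
|Q(t)|=\left|\int G(t)\,(ah^{in})'\right|\leq2\UU^2\|G(t)\|.
\]
Also $|P|\leq\|G(t)\|$. Each of $G(t/2)$, $G(t)$, $H(t/2)$ and $H(0)$ has evolved for a time at least $t/2$, so by \eqref{eq:enhS} its norm is at most $\e^{1-\mu t/2}$. Therefore
\[
(1+t)|P|\leq12\UU^2\,\e^{1-\mu t/2}.
\]
The supremum over $h^{in}$ and the density of $C_c^\infty$ in $H^1$ give \eqref{eq:mixS}.

\smallskip
\noindent\emph{Rescaling.}
We may assume $k\geq1$. For $\kappa=\nu/k\leq\nu_0$ we have $3\UU^2\kappa\leq\mu/4$, so the prefactor in \eqref{eq:rescale} is at most $\e^{\mu kt/4}$. Since $\mu k/4=\eps_0\nu^{1/3}k^{2/3}$ and $12\e<33$, the bounds \eqref{eq:enhS} and \eqref{eq:mixS} at time $kt$ yield \eqref{eq:enhk} and \eqref{eq:mixk}.
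\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\nu\leq\nu_0$, Theorem \ref{thm:modes} applies to every $k\neq0$. Squaring \eqref{eq:enhk} and summing over $k\neq0$ and $w\in\{1,u'\}$ gives \eqref{eq:enh}. Since $(k^2+\eta^2)^{-1}\leq(1+\eta^2)^{-1}$ for $k\neq0$ and $\eta\in\R$, we have $\|f_{\neq}\|_{\dot H^{-1}}\leq\|f_{\neq}\|_{L^2_xH^{-1}_y}$. Squaring \eqref{eq:mixk}, summing over $k\neq0$ and using $(1+|k|t)^2\geq1+t^2$ therefore gives \eqref{eq:mix}.
\end{proof}

\end{document}
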